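\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[The missing factor in Freedman's inequality]{On a Bellman function associated with\\ Freedman's inequality:\\ the missing factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman's inequality bounds by $e^{-z^2/2}$, where $z=x/\sqrt{v+bx}$, the probability that a supermartingale with increments at most $b$ reaches the level $x$ before its conditional variance exceeds $v$. We find the least function of $z$ that can replace $e^{-z^2/2}$. For $z\ge1$ it is a constant multiple of the Gaussian tail. The constant is determined exactly and lies between $2.54$ and $2.62$; the factor previously available in the Gaussian range was $e^2/2=3.69\ldots$\,. For $z<1$ the function is an envelope of parabolas, governed by a first order differential equation with rational right hand side.

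The same function is the exact bound for the lower tail of a sum of non-negative adapted random variables with a given total of conditional second moments.
\end{abstract}

\keywords{Bellman function, Freedman's inequality, missing factor, supersolutions, lower tail}

\maketitle

\setcounter{section}{-1}
\section{Level 0: How to read this paper}

\subsection{The levels}
The text is arranged in levels, after the model of~\cite{NVV}. Level~\ref{L1} states the results. Level~\ref{L2} builds a candidate for the Bellman function and derives the results from a short list of its properties. Level~\ref{L3} reduces these properties to elementary facts, Level~\ref{L4} proves those facts, and Level~\ref{L5} estimates the constant. A level uses the notation of the earlier ones and the statements proved on the later ones.

\subsection{Computations}
No proof relies on a computer. Decimal arithmetic occurs only on Level~\ref{L5}.

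\subsection{Notation used on all levels}
\begin{itemize}
\item The Gaussian density $\varphi(z)=(2\pi)^{-1/2}e^{-z^2/2}$ and the Gaussian \emph{tail} $\Phi(z)=\int_z^\infty\varphi$;
\item The Bellman functions $\B$ and $\B_+$ (Level~\ref{L1});
\item The candidate $B$, the constant $c$, and the functions $d$, $\xi$, $u$, $k$ (Section~\ref{constr});
\item The parabolas $P_z$ (Section~\ref{props});
\item The function $U(y,V)=B(y/\sqrt V)$, where $y\in\R$ and $V>0$.
\end{itemize}

\section{Level 1: The problem and the main results}
\label{L1}

Let $X_1,X_2,\dots$ be square integrable random variables adapted to a filtration $(\F_j)$, with
$$
X_j\le b,\qquad \E(X_j\mid\F_{j-1})\le0 .
$$
Put $M_n=\sum_{j\le n}X_j$ and $\langle M\rangle_n=\sum_{j\le n}\E(X_j^2\mid\F_{j-1})$. Freedman's inequality~\cite{F} says that, for $x,v,b>0$,
\begin{equation}
\label{Fr}
\Prob\{M_n\ge x\text{ and }\langle M\rangle_n\le v\text{ for some }n\}\le e^{-z^2/2},
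\qquad z=\frac{x}{\sqrt{v+bx}} .
\end{equation}
Our aim is to find the best possible right hand side. Thus, for $z>0$, we let $\B(z)$ be the supremum of the probabilities in~\eqref{Fr} over all such sequences and all triples $(x,v,b)$ with the given value of $z$.

There is a companion problem for lower tails. For adapted square integrable $Y_j\ge0$, put
$$
N_n=\sum_{j\le n}\bigl(\E(Y_j\mid\F_{j-1})-Y_j\bigr),\qquad Q_n=\sum_{j\le n}\E(Y_j^2\mid\F_{j-1}),
$$
and define
$$
\B_+(z)=\sup\Prob\{N_n\ge z\text{ and }Q_n\le1\text{ for some }n\}.
$$
The classical estimate is again $e^{-z^2/2}$; see~\cite{M} for independent summands.

Exponential bounds of this kind miss a factor of order $1/z$. Talagrand~\cite{T} recovered such a factor for independent bounded summands. For martingales with $X_j\le b$ and non-random bounds on the conditional variances, Bentkus~\cite{Be} bounded the tail by $e^2/2$ times an interpolated binomial tail. Pinelis treated supermartingales and their maxima in~\cite{P1}, and lower tails of non-negative summands in~\cite{P2}. In the Gaussian range, that is, as $b\to0$, these results give $\frac{e^2}2\Phi(z)$. They come from comparing the expectations of the functions $(\,\cdot\,-t)_+^2$, and optimizing over $t$ does not lower the factor as $z\to\infty$. Refinements of the exponent in~\eqref{Fr} can be found in~\cite{FGL}. To our knowledge, neither the best factor nor the best function has been found before in either problem.

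Here is what we prove.
\begin{itemize}
\item $\B(z)=\B_+(z)$ for all $z>0$.
\smallskip
\item There is a constant $c$ such that $\B(z)=c\,\Phi(z)$ for $z\ge1$ and $\B(z)\le c\,\Phi(z)$ for all $z>0$.
\smallskip
\item For $0<z<1$,
\begin{equation}
\label{formula}
\B(z)=c\,\Phi(\xi)+c\,\varphi(\xi)\,\frac{1-d^2}{2zd},\qquad \xi=z+\frac{1-d}{z},
\end{equation}
where $d=d(z)$ is the unique solution on $(0,1)$ of
\begin{equation}
\label{ODE}
d'=\frac{d\,(1-z^2+z^4-d^2)}{z\,(z^2-d)(1+d)},\qquad 0<d<z^2,\qquad d(1-)=1 .
\end{equation}
\item The constant is
\begin{equation}
\label{const}
c=2\sqrt{2\pi e}\,\exp\Bigl(-\int_0^1\frac{2(z^2+d)}{z(1+d)}\,dz\Bigr),
\qquad 2.54<c<2.62 .
\end{equation}
\item For $v=1$ and fixed $x$, the supremum of the probabilities in~\eqref{Fr} tends to $\B(x)$ as $b\to0$. So $c$ is the exact factor in the Gaussian range.
\smallskip
\item If only independent summands are allowed, the best factor in front of $\Phi(z)$ in either problem lies between $2.54$ and $c$.
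\end{itemize}

The method is that of Nazarov, Vasyunin, and Volberg~\cite{NVV}, who studied the tails of functions with bounded dyadic square function. From them we take the reduction to one variable by scaling, the use of supersolutions, the gluing of a multiple of $\Phi$ to a different function below a threshold, and the comparison with $1/(1+z^2)$. In our problem the non-Gaussian piece can be found all the way up to the threshold, and this is what determines the constant. The martingale of Section~\ref{reveal} goes back to Dubins and Gilat~\cite{DG}. Some questions that we do not settle are listed in Section~\ref{open}.

\section{Level 2: The candidate and the proofs of the main results}
\label{L2}

\subsection{Construction of $B$}
\label{constr}
Problem~\eqref{ODE} has a solution that also satisfies
\begin{equation}
\label{barrier}
d>\frac{4z^2-1}{3}
\end{equation}
(Section~\ref{exist}). Fix such a solution and, for the moment, any $c>0$. For $0<z<1$ put
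\begin{equation}
\label{def}
\xi=z+\frac{1-d}z,\qquad u=\frac{c\,\varphi(\xi)}d,\qquad B=c\,\Phi(\xi)+u\,\frac{1-d^2}{2z}.
\end{equation}
For $z\ge1$ put $u=c\varphi$ and $B=c\Phi$. In both cases let $k(z)=zu(z)$. In Section~\ref{ident} we check that, on $(0,1)$,
\begin{equation}
\label{deriv}
B'=-u,\qquad \xi'<0,\qquad \frac{k'}k=\frac{2(1-z^2)}{z(1+d)} .
\end{equation}

Since $d<z^2$, we have $\xi>1/z$. Hence $\xi$ decreases from $+\infty$ to $1$. As $z\to1-$, the functions $B$, $u$, $k'$ tend to $c\Phi(1)$, $c\varphi(1)$, $0$, which are their values from the right. So $B\in C^2(0,\infty)$. Next,
$$
\frac{k'}k-\frac2z=-\frac{2(z^2+d)}{z(1+d)}
$$
is integrable on $(0,1)$. Therefore $u(0+)=0$ and
$$
B(0+)=\lim_{z\to0}\frac{k(z)}{2z^2}=\frac{c\,\varphi(1)}2\exp\Bigl(\int_0^1\frac{2(z^2+d)}{z(1+d)}\,dz\Bigr).
$$
We now choose $c$ by the formula in~\eqref{const}, so that $B(0+)=1$, and put $B=1$ on $(-\infty,0]$. Then $B$ is a non-increasing $C^1$ function on $\R$.

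\subsection{Properties of $B$}
\label{props}
For $z>0$ consider the parabola
$$
P_z(r)=B(z)-u(z)\Bigl[(r-z)-\frac z2(r-z)^2\Bigr],
$$
which touches the graph of $B$ at $z$. The basic fact (Section~\ref{parab}) is
\begin{equation}
\label{S}
B(r)\le P_z(r)\qquad\text{for }r\ge z>0 .
\end{equation}
If $z<1$, then~\eqref{def} shows that the parabola touches the graph a second time:
\begin{equation}
\label{touch}
P_z(\xi)=c\Phi(\xi)=B(\xi),\qquad P_z'(\xi)=-ud=B'(\xi).
\end{equation}

In Section~\ref{reveal} we prove two \emph{Bellman inequalities}. Fix $b>0$. For $v>0$ let $W(y,v)=U(y,v+by)$ if $y>0$, and $W(y,v)=1$ if $y\le0$. This function is non-increasing in $y$ and non-decreasing in $v$. If $y>0$, $X\le b$, $\E X\le0$, and $\E X^2<v$, then
\begin{equation}
\label{Bel1}
\E\,W(y-X,\,v-\E X^2)\le W(y,v).
\end{equation}
If $y\in\R$, $Y\ge0$, and $\E Y^2<v$, then
\begin{equation}
\label{Bel2}
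\E\,U(y-\E Y+Y,\,v-\E Y^2)\le U(y,v).
\end{equation}

\subsection{$\B\le B$ and $\B_+\le B$}
Let $\tau$ be the first $n\ge0$ for which $M_n\ge x$ or $\langle M\rangle_{n+1}>v$. It is a stopping time because $\langle M\rangle$ is predictable. Take $v_1>v$. By~\eqref{Bel1}, applied to conditional distributions, the sequence
$$
W\bigl(x-M_{n\wedge\tau},\ v_1-\langle M\rangle_{n\wedge\tau}\bigr)
$$
is a non-negative supermartingale. On the event in~\eqref{Fr} it equals $1$ for all large $n$. So the probability of that event is at most $W(x,v_1)$. Letting $v_1\to v$, we get $\B\le B$. The same argument, with $U$, $N$, $Q$ and~\eqref{Bel2}, gives $\B_+\le B$.

\subsection{$\B\ge B$ and $\B_+\ge B$}
\label{sharp}
One construction serves both problems. Fix $\eta\in(0,\frac12)$ and $x\in(\eta,1/\eta)$, and let $\delta>0$ be small. The state of the process is the pair $(y,v)=(x-N_n,1-Q_n)$, and we write $z=y/\sqrt v$. As long as $\eta<z<1/\eta$, put
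$$
a=\delta^2,\qquad
h=\begin{cases}\max(\delta,\xi(z)-z),&z<1,\\ \delta,&z\ge1,\end{cases}
\qquad s=a(a+h).
$$
Let the next summand $Y$ equal $(a+h)\sqrt v$ with probability $a/(a+h)$, and $0$ otherwise. Then $\E Y=a\sqrt v$ and $\E Y^2=sv$, so the next value of $z$ is
$$
z'=\frac{z-a}{\sqrt{1-s}}\qquad\text{or}\qquad z'=\frac{z+h}{\sqrt{1-s}} .
$$
Since $h\le1/\eta$, for small $\delta$ we always have $0<z'<4/\eta$. Also
$$
\E\,z'^2=\frac{z^2+ah}{1-s}\ge z^2+\frac s2 .
$$
Hence the expected sum of all the numbers $s$ is at most $32/\eta^2$. As $s\ge\delta^3$, the process leaves $(\eta,1/\eta)$ almost surely.

In Section~\ref{loss} we show that
\begin{equation}
\label{small}
\E\,B(z')=B(z)+o(s)\qquad\text{as }\delta\to0,
\end{equation}
uniformly in $z\in(\eta,1/\eta)$. Summing over the steps, we see that the expectation of $B$ at the exit point is $B(x)+o(1)$. So the process exits into $(0,\eta]$ with probability at least $B(x)-B(1/\eta)-o(1)$.

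In that case we make one more step: $Y=v/y$ with probability $y^2/v$, and $Y=0$ otherwise. Now $\E Y=y\le\eta$ and $\E Y^2=v$. With probability at least $1-\eta^2$ this step brings $N$ to $x$, and it brings $Q$ to $1$. All later summands are zero. For $\delta$ small enough,
\begin{equation}
\label{low}
\Prob\{N_n\ge x\text{ and }Q_n\le1\text{ for some }n\}\ge(1-\eta^2)\bigl(B(x)-B(1/\eta)-\eta\bigr).
\end{equation}
Letting $\eta\to0$, we obtain $\B_+\ge B$.

The sequence $M=N$ is a martingale with increments at most $\eta$, and $\langle M\rangle\le Q$. Given $z>0$, take $v=1$, $b=\eta$, and the $x$ for which $x/\sqrt{1+\eta x}=z$. Then $x\to z$ as $\eta\to0$, and~\eqref{low} gives $\B\ge B$. Keeping $x$ fixed instead, and using the upper bound $B(x/\sqrt{1+bx})$, we get the statement about the limit $b\to0$.

We have shown that $\B=\B_+=B$, which proves~\eqref{formula}. Inequality~\eqref{barrier} is used only on Level~\ref{L5}, so every solution of~\eqref{ODE} produces this same function $B$. By~\eqref{deriv}, $B$ determines $d$. Hence the solution is unique.

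\subsection{$B\le c\Phi$, and the case of independent summands}
\label{indep}
Letting $r\to z+$ in~\eqref{S}, we get $B''\le zu$, that is, $u'\ge-zu$. So the ratio $u/\varphi$ is non-decreasing on $(0,\infty)$. It equals $c$ on $[1,\infty)$. Thus $u\le c\varphi$, and integration gives $B\le c\Phi$.

Now let $Y_1,\dots,Y_n$ be independent, each equal to $1/z$ with probability $z^2/n$ and to $0$ otherwise. Then $Q_n=1$, the increments of $N$ are at most $z/n$, and
$$
\Prob\{N_n\ge z\}=(1-z^2/n)^n\to e^{-z^2}.
$$
So in both problems, even for independent summands, the factor in front of $\Phi$ is at least $e^{-z^2}/\Phi(z)$ for every $z>0$. On Level~\ref{L5} we check that this exceeds $2.54$ at $z=0.6$, and that $c<2.62$.

\subsection{What is left open}
\label{open}
We have found the best function of Freedman's variable $z$, not the exact bound for each separate triple $(x,v,b)$. When $bx$ is large compared with $v$, bounds of Poisson type are stronger than~\eqref{Fr} and than ours. The best factor for independent summands is located only up to the gap between $2.54$ and $c$.

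One may also ask for the least $\lambda$ such that $B(x/\sqrt{v+\lambda bx})$ is always a valid bound. We have proved that $\lambda=1$ works. No $\lambda<\frac12$ does, so Bernstein's value $\frac13$ is excluded. Indeed, \eqref{def} gives $B\le c\Phi(1/z)+u/(2z)$ on $(0,1)$. This means that $(e^{z^2}B)'\le2cze^{z^2}\Phi(1/z)$, and so $B(z)\le e^{-z^2}+O(z^6)$ as $z\to0$. A single centered step with values $1$ and $-v$ has variance $v$ and reaches $x=b=1$ with probability $v/(1+v)$. Hence we must have
$$
\frac v{1+v}\le e^{-1/(v+\lambda)}+O(v^{-3})\qquad\text{as }v\to\infty,
$$
and the terms of order $v^{-2}$ force $\lambda\ge\frac12$. We do not know whether $\lambda=\frac12$ is admissible.

\section{Level 3: Reduction to one jump}
\label{L3}

\subsection{The inequality for one jump}
\label{jump}
Let $y\in\R$, $V>0$, $H\ge0$, and $\eps\ge0$ with $\eps y\le V$. We claim that
\begin{equation}
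\label{J}
U(y+H,V+\eps H)\le U+H\,U_y+(H^2+\eps H)\,U_V ,
\end{equation}
where $U$ and its partial derivatives on the right are taken at $(y,V)$.

If $y\le0$, the right hand side equals $1$ and there is nothing to prove. Let $y>0$. By scaling we may assume that $V=1$ and $y=z$. Then $U_y=-u(z)$ and $U_V=zu(z)/2$. Put
$$
w=\sqrt{1+\eps H}\ge1,\qquad r=\frac{z+H}{w}.
$$
The condition $\eps z\le1$ implies $r\ge z$. Substituting $H=rw-z$ and $\eps H=w^2-1$, we turn~\eqref{J} into
\begin{equation}
\label{Jw}
B(z)-B(r)\ge u(z)\,g(w),
\end{equation}
where
$$
g(w)=r(1+z^2)\,w-\frac z2(1+r^2)\,w^2-\frac z2(1+z^2).
$$
We prove~\eqref{Jw} for all $r\ge z$ and $w\ge1$.

Since $g(1)=(r-z)-\frac z2(r-z)^2$, the case $w=1$ is exactly~\eqref{S}. The concave quadratic $g$ takes its maximum at
$$
w_*=\frac{z+1/z}{r+1/r},\qquad\text{and}\qquad
g(w_*)=\frac{(1+z^2)^2}{2z}\Bigl(\frac1{1+z^2}-\frac1{1+r^2}\Bigr).
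$$

\subsubsection{Case 1: $zr\ge1$}
Here $w_*\le1$. So $g(w)\le g(1)$, and~\eqref{Jw} follows from~\eqref{S}.

\subsubsection{Case 2: $z\le r<1/z$}
Now $z<1$. Put $\omega(r)=u(r)(1+r^2)^2/r$. It suffices to show that the function
$$
R(r)=B(z)-B(r)-\frac{\omega(z)}2\Bigl(\frac1{1+z^2}-\frac1{1+r^2}\Bigr)
$$
is non-negative on $[z,1/z]$. We have $R(z)=0$. At $r=1/z$ we have $w_*=1$, so $R(1/z)\ge0$ by~\eqref{S}. Finally,
$$
R'(r)=\frac r{(1+r^2)^2}\bigl(\omega(r)-\omega(z)\bigr).
$$
The function $\omega$ increases on $(0,1]$ and decreases on $[1,\infty)$ (Section~\ref{omega}). So $R'$ changes sign at most once, from plus to minus, and the minimum of $R$ on $[z,1/z]$ is attained at an endpoint. This proves~\eqref{J}.

\subsection{The Bellman inequalities follow from~\eqref{J}}
\label{reveal}
The idea is to disclose the outcome of a step gradually, starting with the worst possibilities. Until the outcome is disclosed, the conditional mean drifts towards the goal. At the moment of disclosure it jumps away from the goal, and~\eqref{J} applies.

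Let $Z\in L^2$ be the new distance to the goal, and let $q$ be its non-decreasing quantile function on $(0,1)$. Denote by $m(p)$ and $s(p)$ the mean and the variance of $q$ on $(0,p)$, and put $H=q-m\ge0$. The functions $m$ and $s$ are locally absolutely continuous on $(0,1]$, and almost everywhere
$$
p\,m'=H,\qquad p\,s'=H^2-s .
$$
If $Z\ge T$, then $(q-T)(q(p)-q)\ge0$ on $(0,p)$. Averaging over this interval gives
\begin{equation}
\label{var}
s\le(m-T)\,H .
\end{equation}

Given a positive locally absolutely continuous function $V$ on $(0,1]$ and a positive measurable function $V_1$, define
$$
G(p)=p\,U\bigl(m(p),V(p)\bigr)-\int_0^pU(q,V_1).
$$
Then $G(0+)=0$, because $0\le U\le1$. Almost everywhere,
\begin{equation}
\label{G}
G'=U+H\,U_y+pV'\,U_V-U(m+H,V_1),
\end{equation}
where the first three terms are evaluated at $(m,V)$. If $G'\ge0$, then
\begin{equation}
\label{out}
\int_0^1U(q,V_1)\le U\bigl(\E Z,V(1)\bigr).
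\end{equation}
It remains to choose $V$ and $V_1$.

\subsubsection{Proof of~\eqref{Bel1}}
Fix the number $v_0=v-\E X^2>0$. Replace $X$ by $\min(X,y)$, and then by $\max(X,-\ell)$, where $\ell\in[0,\infty]$ is chosen to make the mean zero. These operations preserve the bound $X\le b$, do not increase $\E X^2$, and do not decrease $\E\,W(y-X,v_0)$. So we may assume that $Z=y-X$ satisfies
$$
Z\ge\max(0,y-b),\qquad \E Z=y,\qquad \operatorname{Var}Z\le v-v_0 .
$$
Take
$$
V=v_0+bm+s,\qquad V_1=v_0+bq .
$$
We have $m(p)\le m(1)=y$. Hence~\eqref{var} with $T=y-b$ gives $s\le bH$, and we can write $bH-s=\eps H$ with $0\le\eps\le b$. Then
$$
V_1=V+\eps H,\qquad pV'=H^2+\eps H,\qquad \eps m\le bm\le V .
$$
By~\eqref{J} and~\eqref{G}, $G'\ge0$. The left hand side of~\eqref{out} is $\E\,W(Z,v_0)$. Its right hand side is at most $W(y,v)$, since $V(1)\le v+by$.

\subsubsection{Proof of~\eqref{Bel2}}
Let $v_0=v-\E Y^2$, $T=y-\E Y$, and $Z=T+Y$. Take
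$$
V=v_0+s+(m-T)^2,\qquad V_1=v_0 .
$$
Then $V_1\le V$, and by~\eqref{var},
$$
pV'=H^2-s+2(m-T)H\ge H^2 .
$$
Since $U_V\ge0$, inequality~\eqref{J} with $\eps=0$ shows that $G'\ge0$. As $\E Z=y$ and $V(1)=v$, inequality~\eqref{out} is~\eqref{Bel2}.

\subsection{A step of the strategy loses only $o(s)$}
\label{loss}
We use the notation of Section~\ref{sharp}; the implied constants depend only on $\eta$. Since $s=O(a)$, the values of $B(z')$ at the two outcomes are
$$
B(z)+u(z)\Bigl(a-\frac{zs}2\Bigr)+O(a^2)\qquad\text{and}\qquad B(z+h)+O(s).
$$
Their probabilities are $h/(a+h)$ and $a/(a+h)$. Using $s=a(a+h)$, we get
$$
\E\,B(z')-B(z)=\frac a{a+h}\bigl[B(z+h)-P_z(z+h)\bigr]+O(a^2).
$$
Here $a^2=\delta^4\le\delta s$. If $h=\xi(z)-z$, the bracket vanishes by~\eqref{touch}. Otherwise $h=\delta$, and $z>1-\delta$ because $\xi>1$. The bracket then equals
$$
\frac{\delta^2}2\bigl(B''(r)-zu(z)\bigr)
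$$
for some $r\in[z,z+\delta]$. This is $o(\delta^2)$ uniformly, since $B\in C^2$ and $B''=zu$ on $[1,\infty)$. Its contribution is $o(a\delta)=o(s)$, and~\eqref{small} follows.

\section{Level 4: Elementary facts about $d$ and $B$}
\label{L4}

On this level $t=z^2$.

\subsection{Problem~\eqref{ODE} has a solution satisfying~\eqref{barrier}}
\label{exist}
In the $(t,d)$-plane, the solutions of the equation are trajectories of the polynomial vector field
$$
(\Xi_1,\Xi_2)=\bigl(2t(t-d)(1+d),\ d(1-t+t^2-d^2)\bigr).
$$
Let $\Omega$ be the open triangle with vertices $(0,0)$, $(\frac14,0)$, $(1,1)$. Both components of the field are positive in $\Omega$. The line $d=0$ is invariant. On the side $d=t$ the field equals $(0,t(1-t))$. On the side $4t-3d=1$ we have
$$
4\,\Xi_1-3\,\Xi_2=\frac{(1-d)(8-7d+3d^2)}{16}>0\qquad\text{for }0\le d<1 .
$$
So trajectories cross the interiors of these two sides transversally, from inside to outside.

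Consider the trajectories starting on the segment $t=\frac12$, $\frac13\le d\le\frac12$. The starting points of those that leave through one side, and of those that leave through the other, form two disjoint relatively open sets. Each set contains an endpoint of the segment. Since the segment is connected, some trajectory never leaves $\Omega$. It cannot leave $\Omega$ in backward time either. Both coordinates increase along it, so at each end it converges to a zero of the field. The only zeros in $\overline\Omega$ are $(0,0)$ and $(1,1)$. Thus the trajectory is the graph of a function on $0<t<1$, and this function is the required solution.

\subsection{The identities~\eqref{deriv}}
\label{ident}
Differentiating the definition of $\xi$, we get
\begin{equation}
\label{xi}
\xi'+\frac{d'}z=\frac{t-1+d}{t}.
\end{equation}
Together with~\eqref{ODE} and the identity
$$
(t-1+d)(t-d)(1+d)-d(1-t+t^2-d^2)=-t(1-t),
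$$
this gives
$$
\xi'=-\frac{1-t}{(t-d)(1+d)}<0 .
$$
Next, $k=cz\varphi(\xi)/d$ and $z\xi=1+t-d$. Therefore
$$
\frac{k'}k=\frac1z-\xi\xi'-\frac{d'}d
=\frac1z+\frac{(1+t-d)(1-t)-(1-t+t^2-d^2)}{z(t-d)(1+d)} .
$$
The last numerator equals $(t-d)(1-d-2t)$, and the formula for $k'/k$ follows. Finally, $B=c\Phi(\xi)+k(1-d^2)/(2t)$, so
$$
\frac{B'}u=-d\Bigl(\xi'+\frac{d'}z\Bigr)+\frac{(1-d)(1-t)}t-\frac{1-d^2}t .
$$
By~\eqref{xi}, the right hand side equals $-1$.

\subsection{The parabolas lie above $B$}
\label{parab}
Let $z\ge1$ and $h\ge0$. Then
$$
\frac{u(z+h)}{u(z)}=e^{-zh-h^2/2}\ge e^{-zh-z^2h^2/2}\ge1-zh .
$$
The last step is trivial if $zh\ge1$, and otherwise it follows from the series for $\log(1-zh)$. Integrating in $h$, we get~\eqref{S}.

Now let $\zeta\in(0,1)$. The derivative $\partial_\zeta P_\zeta(r)$ is a quadratic polynomial in $r$ with leading coefficient $k'(\zeta)/2$. Differentiate the identities $P_\zeta(\zeta)=B(\zeta)$ and $P_\zeta(\xi(\zeta))=B(\xi(\zeta))$ in $\zeta$. Since the parabola is tangent to $B$ at both points, we find that this polynomial vanishes at $r=\zeta$ and at $r=\xi(\zeta)$. Hence
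$$
\partial_\zeta P_\zeta(r)=\frac{k'(\zeta)}2\,(r-\zeta)\bigl(r-\xi(\zeta)\bigr),
$$
and $k'(\zeta)>0$ by~\eqref{deriv}.

Let $0<z<1$. If $z<r\le1$, this derivative is negative for $\zeta\in(z,r)$, so $P_z(r)\ge P_r(r)=B(r)$. If $r>1$, then $r=\xi(\zeta_0)$ for exactly one $\zeta_0\in(0,1)$. The derivative is negative for $\zeta<\zeta_0$ and positive for $\zeta>\zeta_0$. So $P_z(r)\ge P_{\zeta_0}(r)=B(r)$. This proves~\eqref{S}.

\subsection{$\omega$ increases on $(0,1]$ and decreases on $[1,\infty)$}
\label{omega}
We have $\omega(z)=k(z)(z+1/z)^2$. On $(0,1)$, since $d<t$,
$$
\frac{\omega'}\omega=\frac{2(1-t)}z\Bigl(\frac1{1+d}-\frac1{1+t}\Bigr)>0 .
$$
On $(1,\infty)$, where $k=cz\varphi$,
$$
\frac{\omega'}\omega=\frac{1-t}z-\frac{2(1-t)}{z(1+t)}=-\frac{(1-t)^2}{z(1+t)}<0 .
$$

\section{Level 5: The inequalities $2.54<c<2.62$}
\label{L5}

We use the standard values
$$
\Phi(0.6)<0.2743,\qquad \Phi(1)>0.1586,\qquad \varphi(1)>0.2419 .
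$$
Since $e^{-0.36}>0.6976>2.54\cdot0.2743$, the example of Section~\ref{indep} shows that $c>2.54$.

For the upper bound we write $B(0)=1$ in the form
$$
\frac1c=\Phi(1)+\varphi(1)\int_0^1\frac{u(z)}{u(1)}\,dz
$$
and estimate $u$ from below. On $[\frac12,1)$, by~\eqref{deriv} and~\eqref{barrier},
$$
\frac{k'}k\le\frac{3(1-z^2)}{z(1+2z^2)}=\frac3z-\frac{9z}{1+2z^2}.
$$
Integrating from $z$ to $1$, we get
$$
\frac{u(z)}{u(1)}\ge f(z):=z^2\Bigl(\frac3{1+2z^2}\Bigr)^{9/4}.
$$
The function $f$ is concave on $[\frac12,1]$, because
$$
\frac{f''}f=\frac{(1-z^2)(2-35z^2)}{z^2(1+2z^2)^2}.
$$
Its values at $\frac12$, $\frac58$, $\frac34$, $\frac78$, $1$ are at least $1.189$, $1.262$, $1.222$, $1.122$, $1$. The trapezoid rule underestimates the integral of a concave function, so $\int_{1/2}^1f>0.5875$.

On $(0,\frac12]$ we use only $d>0$, which gives $k'/k\le2/z-2z$. Hence $u(z)\ge u(\frac12)\cdot2ze^{1/4-z^2}$, and
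$$
\int_0^{1/2}\frac{u(z)}{u(1)}\,dz\ge f(\tfrac12)\,(e^{1/4}-1)>1.189\cdot0.284>0.3376 .
$$
Altogether,
$$
\frac1c>0.1586+0.2419\cdot0.925>0.382>\frac1{2.62}.
$$

\begin{thebibliography}{NVV}

\bibitem[Be]{Be}{\sc V.~Bentkus},
{\em On Hoeffding's inequalities},
Ann. Probab., {\bf 32} (2004), 1650--1673.

\bibitem[DG]{DG}{\sc L.~E.~Dubins and D.~Gilat},
{\em On the distribution of maxima of martingales},
Proc. Amer. Math. Soc., {\bf 68} (1978), 337--338.

\bibitem[FGL]{FGL}{\sc X.~Fan, I.~Grama, and Q.~Liu},
{\em Hoeffding's inequality for supermartingales},
Stochastic Process. Appl., {\bf 122} (2012), 3545--3559.

\bibitem[F]{F}{\sc D.~A.~Freedman},
{\em On tail probabilities for martingales},
Ann. Probab., {\bf 3} (1975), 100--118.

\bibitem[M]{M}{\sc A.~Maurer},
{\em A bound on the deviation probability for sums of non-negative random variables},
J. Inequal. Pure Appl. Math., {\bf 4} (2003), Article 15.

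\bibitem[NVV]{NVV}{\sc F.~Nazarov, V.~Vasyunin, and A.~Volberg},
{\em On a Bellman function associated with the Chang--Wilson--Wolff theorem: a case study},
arXiv:2204.01336.

\bibitem[P1]{P1}{\sc I.~Pinelis},
{\em Binomial upper bounds on generalized moments and tail probabilities of (super)martingales with differences bounded from above},
in: High Dimensional Probability, IMS Lecture Notes Monogr. Ser., {\bf 51} (2006), 33--52.

\bibitem[P2]{P2}{\sc I.~Pinelis},
{\em Optimal binomial, Poisson, and normal left-tail domination for sums of nonnegative random variables},
Electron. J. Probab., {\bf 21} (2016), Paper No.~20.

\bibitem[T]{T}{\sc M.~Talagrand},
{\em The missing factor in Hoeffding's inequalities},
Ann. Inst. H. Poincar\'e Probab. Statist., {\bf 31} (1995), 689--702.

\end{thebibliography}
\end{document}
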